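# Approximating power of restricted Boltzmann machines beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accuracy of the restricted Boltzmann machine (RBM) ansatz for gapped spin chains has been explained by its ability to reproduce a few orders of perturbation theory. We prove a guarantee that needs no small parameter. The unique ground state of any gapped finite-range chain of $N$ spins is approximated to infidelity $\varepsilon$, phases included, by an RBM with polynomially many hidden spins in $N/\varepsilon$ and couplings of range $O(\ln(N/\varepsilon))$. This holds in every product basis in which the state is non-negative, and with high probability when the quantization axes are chosen at random. The error in the energy density decays as a power of the hidden-spin density, uniformly in $N$. Both results follow from a proof that measurement-induced entanglement decays exponentially in these bases. Unless $\mathsf{NC}^1=\mathsf{TC}^0$, some condition on the basis is necessary.

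*Introduction.*— A variational ansatz is easiest to trust when one knows in advance which states it can reach. For matrix product states (MPS) in one dimension the answer is known: the ground state of any gapped chain is close to an MPS of polynomial bond dimension [1,2]. Here we establish a counterpart of this statement for the simplest neural-network ansatz, the RBM of Carleo and Troyer [3].

An RBM couples $N$ physical spins $\sigma_j=\pm1$ to $M=\alpha N$ hidden spins. Once the hidden spins are summed out, its amplitudes read

$$
\Psi_{RBM}(\sigma)\propto e^{\sum_j a_j\sigma_j}\prod_{i=1}^M\cosh\Big(b_i+\sum_jW_{ij}\sigma_j\Big),\tag{1}
$$

with complex parameters. It has range $d$ if every hidden spin couples only to spins within $d$ consecutive sites.

Borin and Abanin [4] traced the success of this ansatz to perturbation theory. They matched an RBM with $\alpha=1$ to three orders of the series for the transverse-field Ising (TFI) chain, and argued that the cost of higher orders grows exponentially. They also found numerically that the error for general chains is tied to entanglement, and that rotating the basis can reduce it. This leaves open how many hidden spins suffice for a prescribed accuracy, especially when no perturbative expansion is available.

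Other work provides partial answers. Deep networks represent MPS efficiently [5,6], but this does not carry over to one hidden layer. RBMs of polynomial size exist under decay assumptions on the network weights [7] or on the Walsh spectrum of $\ln\psi$ [8]. Yang *et al.* [9] built networks of depth $O(\ln\ln N)$ for $|\psi|^2$ under the assumption that conditional correlations of measurement outcomes decay. They proved this decay for random shallow circuits and gave numerical evidence for gapped models. Such decay is also known for non-negative chains with zero correlation length [10], for MPS obeying a generic purity condition [11], and for the paramagnetic TFI model [12]. To our knowledge, it has not been derived from the spectral gap.

In this paper we obtain three results. First, we prove that measurement-induced entanglement decays exponentially in every gapped chain, both in sign-free bases and in random ones. Second, we convert this decay into polynomial bounds on the size of an RBM for the full complex wave function. Third, we give a gapped chain and a basis in which polynomial-size RBMs fail, under a standard complexity assumption.

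*RBM and gapped chains.*— Let $H=\sum_ih_i$ act on an open chain of $N$ spins-1/2, where $\|h_i\|\le1$ and $h_i$ is supported on sites $i,\dots,i+R-1$. Assume that the ground state $\psi$ is unique, with energy $E_0$ and gap at least $\Delta$. Translation invariance is not required. Rings and ladders are included, since they can be folded into a chain with larger $R$.

We write $(i,j]$ for the sites $i+1,\dots,j$ that lie in the chain. For $I=(i,j]$ we set $I^g=(i-g,j+g]$. Two published facts will be used, with $c_0,\xi,S_0\ge1$ depending only on $R$ and $\Delta$.

**Clustering** [13]. If $O$ acts on an interval $I$ and $O'$ acts outside $I^g$, then

$$
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le c_0e^{-g/\xi}\|O\|\|O'\|.\tag{2}
$$

The prefactor depends on the number of boundary sites of $I$, which is bounded, and not on its length.

**Area law** [1,2]. The entanglement entropy across every cut is at most $S_0$. Consequently, the purity and the largest eigenvalue of a half-chain density matrix are both at least $e^{-S_0}$.

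The ansatz (1) refers to a quantization axis $\mathbf n_j$ at each site, and $\sigma_j$ is the eigenvalue of $\mathbf n_j\cdot\boldsymbol\sigma_j$. We consider two situations.

- **(S) Sign-free basis.** The axes are fixed, and all amplitudes of $\psi$ are non-negative. This covers stoquastic Hamiltonians, whose off-diagonal elements are non-positive.
- **(G) Generic basis.** The state is arbitrary. The axes are independent random unit vectors with $\mathbb E[\mathbf n_j\mathbf n_j^T]\ge\kappa\mathbb 1$ for some $\kappa>0$.

For example, in (G) each axis may be drawn from $\{x,y,z\}$, or uniformly from a cone of arbitrarily small fixed angle around a preferred direction. The average $\mathbb E$ over axes is trivial in case (S). A *constant* is a positive number that depends only on $R$, $\Delta$ and $\kappa$, and $c$ denotes constants whose value may change from line to line.

**Theorem 1.** *In cases (S) and (G) there are constants $c,\gamma$ with the following properties.*

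*(a) For every $0<\varepsilon\le1/2$ there is an RBM with*

$$
M\le(N/\varepsilon)^{c},\qquad d\le c\ln(N/\varepsilon),\qquad 1-\frac{|\langle\psi|\Psi_{RBM}\rangle|^2}{\|\Psi_{RBM}\|^2}\le\varepsilon .
$$

*In case (G) this holds with probability at least $1-\varepsilon$ over the axes.*

*(b) For $\alpha\ge1$, let $E_\alpha$ be the infimum of the energy over RBMs with at most $\alpha N$ hidden spins. Then, for all $N$,*

$$
\mathbb E\,(E_\alpha-E_0)/N\le c\,\alpha^{-\gamma}.
$$

The open TFI chain $-\sum\sigma^x_i-J\sum\sigma^z_i\sigma^z_{i+1}$ is stoquastic and has gap at least $2(1-|J|)$. Theorem 1 therefore covers its whole paramagnetic phase in the basis of Ref. [4], to any accuracy. It also covers the non-integrable and random Hamiltonians studied there, through (S) and (G) respectively, whenever they have a unique gapped ground state.

*RBM and measurements.*— Suppose that the spins in $(i,j]$ are measured along their axes, with outcome $y$. The remaining amplitudes $\psi(x_{\le i},y,x_{>j})$ form a matrix $Z_y$, with rows $x_{\le i}$ and columns $x_{>j}$.

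For a matrix $Z$ with singular values $\lambda_1\ge\lambda_2\ge\dots$ and Frobenius norm $\|Z\|_2$, define

$$
\tau(Z)^2=\sum_{m<m'}\lambda_m^2\lambda_{m'}^2=\tfrac12\big[(\operatorname{tr}ZZ^\dagger)^2-\operatorname{tr}(ZZ^\dagger)^2\big].
$$

Split $Z=Z^{(0)}+Z^{(1)}$, where $Z^{(0)}$ is a best rank-one approximation. The first expression gives $\tau^2\le\|Z\|_2^2\sum_{m\ge2}\lambda_m^2$. The second gives $2\tau^2\ge\|Z\|_2^4-\lambda_1^2\|Z\|_2^2$. Thus

$$
\tau(Z)\le\|Z\|_2\|Z^{(1)}\|_2\le\sqrt2\,\tau(Z).\tag{3}
$$

The entanglement that survives the measurement [14] is quantified by the average concurrence,

$$
C(i,j)=\mathbb E\sum_y\tau(Z_y)\le1,\qquad C(n)=\max_{0\le i\le N-n}C(i,i+n),
$$

with $C(n)=0$ for $n>N$. The same quantity controls purification for MPS in Refs. [11,15].

Enlarging the measured interval cannot increase $C$. Indeed, measuring one more spin on the right splits $ZZ^\dagger$ into two positive terms, and on the left it splits $Z^\dagger Z$. The function $[(\operatorname{tr}\rho)^2-\operatorname{tr}\rho^2]^{1/2}$ is superadditive on positive matrices, by the reverse triangle inequality for a Lorentzian form.

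**Theorem 2.** *In cases (S) and (G), $C(n)\le ce^{-\nu n}$ for constants $c,\nu$.*

We first deduce Theorem 1. Take a segment of the chain consisting of $m$ consecutive blocks of length $\ell$. The last block may be shorter if it ends at site $N$, in which case its concurrence vanishes.

Given the configuration $y_k$ of block $k$, let $v_k(y_k)$ be a leading Schmidt vector of $Z_{y_k}$ on the spins to the right of the block. Define the projector

$$
Q_k=\sum_{y_k}|y_k\rangle\langle y_k|\otimes|v_k(y_k)\rangle\langle v_k(y_k)|.
$$

By (3), $\|(1-Q_k)\psi\|^2=\sum_y\|Z_y^{(1)}\|_2^2\le\sqrt2\sum_y\tau(Z_y)$. The vector $\Phi=Q_m\cdots Q_1\psi$ satisfies $\|\psi-\Phi\|\le\sum_k\|(1-Q_k)\psi\|$, so

$$
\mathbb E\|\psi-\Phi\|^2\le\sqrt2\,m^2C(\ell).\tag{4}
$$

The infidelity between $\Phi$ and $\psi$ is at most $\|\psi-\Phi\|^2$.

After $Q_k$ has acted, the state to the right of block $k$ depends only on $y_k$. Applying the projectors in turn therefore gives

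$$
\Phi=f_0(x_{\rm left},y_1)\prod_{k=1}^{m-1}f_k(y_k,y_{k+1})\;f_m(y_m,x_{\rm right}).\tag{5}
$$

Here $f_k=\langle y_{k+1},v_{k+1}(y_{k+1})|v_k(y_k)\rangle$ for $0<k<m$, and $x_{\rm left},x_{\rm right}$ are the spins outside the segment. All factors have modulus at most one.

For fixed outside spins, (5) is a product of functions of at most $2\ell$ consecutive spins. An arbitrarily small change removes their zeros. Each logarithm can then be expanded as $\sum_S\theta_S\sigma_S$, with $\sigma_S=\prod_{j\in S}\sigma_j$ and at most $4^\ell$ terms.

As in Ref. [8], we spend one hidden spin per term. With $n_S=\sum_{j\in S}(1-\sigma_j)/2$,

$$
\cosh\Big(\beta+\frac{\mathrm i\pi}4\sum_{j\in S}(\sigma_j-1)\Big)=\tfrac12e^{-\beta}e^{\mathrm i\pi n_S/2}\big(1+e^{2\beta}\sigma_S\big).
$$

The phase $e^{\mathrm i\pi n_S/2}$ is cancelled by the biases $a_j$, and the choice $e^{2\beta}=\tanh\theta_S$ produces $e^{\theta_S\sigma_S}$ up to a constant. If $\tanh\theta_S$ is zero or infinite, the biases alone suffice. Hence (5) is a limit of RBMs with $d\le2\ell$ and $\alpha\le4^\ell$.

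For part (a), let the segment be the whole chain. By Theorem 2, some $\ell\le c\ln(N/\varepsilon)$ makes (4) smaller than $\varepsilon^2/2$. Markov's inequality gives $\|\psi-\Phi\|^2\le\varepsilon/2$ with probability at least $1-\varepsilon$, which proves the claim.

For part (b), we may assume $\alpha\ge4$. Put $\ell=\lfloor\log_4\alpha\rfloor$ and divide the chain into segments of $m$ blocks, the last one possibly shorter. Consider a segment of $L$ sites, with $H_{\rm seg}$ the sum of the terms of $H$ contained in it. In the normalized state $\Phi$, the value of $\langle H_{\rm seg}\rangle$ exceeds its value in $\psi$ by at most $2L\|\psi-\Phi\|$.

The reduced state of $\Phi$ on the segment is a mixture, over the outside spins, of pure states of the form (5). At least one of these obeys the same energy bound. (If $\Phi=0$, any state does.) Take the tensor product of such states over all segments. Each of the at most $N/(m\ell)$ junctions costs at most $2R$, so

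$$
\mathbb E\,(E_\alpha-E_0)/N\le 2R/(m\ell)+c\,m\,e^{-\nu\ell/2}.
$$

Choosing $m=\lceil e^{\nu\ell/4}\rceil$ proves (b) with $\gamma=\nu/(4\ln4)$. ∎

*Beyond perturbation theory.*— It remains to prove Theorem 2. The role of the perturbation series is taken by an expansion whose convergence follows from the gap alone. Fix a cut after site $q$. Let $\phi\otimes\chi$ be a leading Schmidt pair of $\psi$ across it, with coefficient $\lambda\ge e^{-S_0/2}$.

**Lemma 1.** *There are constants $c,\mu$ and a finite expansion*

$$
\psi=\sum_{k\ge0}t_kU_k(\phi\otimes\chi),\qquad0\le t_k\le ce^{-\mu r_k},\qquad r_k=2^k,\tag{6}
$$

*where $U_k$ is a unitary on $(q-r_k,q+r_k]$.*

This is a finite-chain relative of the quasi-local disentangling of infinite gapped chains by De Roeck, Fraas and Carvalho [16]. Appendix A proves the form needed here.

Each term of (6) joins two half-chains through a finite window. Measuring that window is a form of entanglement swapping, under which the concurrences of qubit pairs at most multiply [17]. We need a version that is independent of dimension and also controls cross terms.

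Let $P$ be the antisymmetrizer on two copies of the row or column space, and set $Z\wedge Z'=P(Z\otimes Z')P$. This product is bilinear, with $\|Z\wedge Z'\|_2\le\|Z\|_2\|Z'\|_2$ and $\|Z\wedge Z\|_2=\tau(Z)$.

**Lemma 2.** *Regard matrices $X$ and $Y$ as vectors on systems $AG_1$ and $G_2F$. Let $U,U'$ be unitaries on $G_1G_2$, and let $\{w\}$ be an orthonormal basis of $G_1G_2$. The matrices $Z_w=\langle w|U(X\otimes Y)$ and $Z'_w=\langle w|U'(X\otimes Y)$, with rows $A$ and columns $F$, satisfy*

$$
\sum_w\|Z_w\wedge Z'_w\|_2\le10\,\tau(X)\tau(Y).
$$

*Proof.* We have $Z_w=XK_wY$, where $(K_w)_{g_1g_2}=\langle w|U|g_1g_2\rangle$, and similarly $Z_w'=XK_w'Y$. Expand the wedge product into the terms

$$
(X^{(a)}K_wY^{(b)})\wedge(X^{(a')}K'_wY^{(b')}),\qquad a,a',b,b'\in\{0,1\}.
$$

Terms with $a=a'=0$ vanish, because $P(X^{(0)}\otimes X^{(0)})=0$. So do those with $b=b'=0$. Unitarity gives $\sum_w\|X^{(a)}K_wY^{(b)}\|_2^2=\|X^{(a)}\|_2^2\|Y^{(b)}\|_2^2$, and likewise for $K'_w$. By the Cauchy–Schwarz inequality, the remaining terms sum to at most $\eta(X)\eta(Y)$, where

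$$
\eta(X)=2\|X^{(0)}\|_2\|X^{(1)}\|_2+\|X^{(1)}\|_2^2\le\sqrt5\,\|X\|_2\|X^{(1)}\|_2\le\sqrt{10}\,\tau(X).\qquad∎
$$

Now take an interval $(i,j]$ of length $n\ge6$, and place the cut at $q=i+\lfloor n/2\rfloor$. Inserting (6) gives $Z_y=\sum_kt_kZ_y^k$, where $Z_y^k$ is built from $U_k(\phi\otimes\chi)$. Hence

$$
C(i,j)\le\sum_{k,k'}t_kt_{k'}\;\mathbb E\sum_y\|Z^k_y\wedge Z_y^{k'}\|_2 .
$$

For every pair $k,k'$ the sum over $y$ is at most 1. A better bound holds when $r=\max(r_k,r_{k'})\le n/4$. Write $y=(y_1,w,y_2)$, with $w$ on $(q-r,q+r]$, and apply Lemma 2 to $X=\langle y_1|\phi\rangle$ and $Y=\langle y_2|\chi\rangle$.

Since $\lambda\phi=\langle\chi|\psi\rangle$, the matrix $\lambda X$ equals the matrix $Z_{y_1}$ of $\psi$ for the interval $(i,q-r]$, multiplied on the right by a contraction. A contraction cannot increase $\tau$, so $\tau(X)\le\lambda^{-2}\tau(Z_{y_1})$. The same argument applies to $Y$. The axes in the two intervals are independent, and therefore

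$$
\mathbb E\sum_y\|Z^k_y\wedge Z_y^{k'}\|_2\le10e^{2S_0}\,C(i,q-r)\,C(q+r,j).
$$

The pairs whose larger index is $k$ have total weight at most $2t_k\sum_{k'}t_{k'}\le ce^{-\mu r_k}$. Thus, for a constant $\Lambda$,

$$
C(n)\le\Lambda\sum_{k:\,r_k\le n/4}e^{-\mu r_k}\,C(\lfloor n/2\rfloor-r_k)\,C(\lceil n/2\rceil-r_k)+\Lambda e^{-\mu n/4}.\tag{7}
$$

So far we have used neither (S) nor (G), and Eq. (7) holds in any fixed product basis. The condition on the basis is needed only to start the recursion.

**Lemma 3.** *In cases (S) and (G), for every $\eta>0$ there is an $n_0$, depending only on $\eta$ and constants, such that $C(n_0)\le\eta$.*

The two cases are proved in Appendices B and C.

To finish, put $K=\sum_ke^{-\mu r_k/2}$ and $\eta=1/(2\Lambda K)$. Choose $n_0\ge1$ so large that $C(n_0)\le\eta/e$ and $\Lambda e^{-\mu n_0/8}\le\eta/2$. Let $\nu=\min\{\mu/8,\,1/(6n_0)\}$. We claim that $C(n)\le\eta e^{-\nu n}$ for all $n\ge n_0$.

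For $n<6n_0$ this follows from monotonicity. For $n\ge6n_0$, all arguments of $C$ on the right of (7) lie in $[n_0,n)$. Induction then gives

$$
C(n)\le\Lambda\eta^2e^{-\nu n}\sum_ke^{-(\mu-2\nu)r_k}+\tfrac12\eta e^{-\mu n/8}\le\eta e^{-\nu n}.
$$

Together with $C\le1$ for $n<n_0$, this proves Theorem 2. ∎

The argument also gives a finite-size criterion in an arbitrary product basis. If $C(n)$ falls below the constant $\eta/e$ at a single sufficiently large scale, it decays exponentially from there on, at a rate determined by that scale.

*The role of the basis.*— One might hope that long-range couplings make any condition on the basis unnecessary. Gao and Duan [5] found complexity obstructions for RBMs in two dimensions. We show that an obstruction of a different kind is already present in a chain.

Call an RBM family *efficient* if it has polynomially many hidden spins, and if all $e^{2a_j}$, $e^{2b_i}$ and $e^{2W_{ij}}$ are complex rationals with polynomially many bits. Its range is unrestricted.

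The RBMs of Theorem 1(a) can be chosen efficient at fixed $\varepsilon$. The values of the $f_k$ may be moved a distance $\varepsilon2^{-N}/(cN)$ away from zero. All $\theta_S$ then have polynomial size, and polynomially many bits of each $\tanh\theta_S$ suffice.

**Proposition 1.** *There are commuting chain Hamiltonians, with unique ground states and size-independent range and gap, for which the following holds. If efficient RBMs in the $\sigma^z$ basis approximate these ground states to infidelity $1/400$, then $\mathsf{NC}^1=\mathsf{TC}^0$.*

These are the non-uniform classes of polynomial-size logarithmic-depth formulas and constant-depth threshold circuits, which are widely believed to differ. The proof is in Appendix D. By Theorem 1, the same states do have efficient RBMs after small random tilts of the axes.

*Conclusions.*— We have shown that the approximating power of the RBM for gapped chains does not rest on a perturbative regime. One hidden layer of polynomial size suffices in any sign-free basis and in generic product bases, and the energy density converges as a power of $\alpha$. The proof uses the Hamiltonian only through clustering and the area law. Since clustering implies the area law [18], the fidelity bound is really a statement about chains with a finite correlation length.

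These are existence results, and they do not address whether optimization finds the network. The exponents given by the proof are very poor, so the explicit construction of Ref. [4] remains more informative at $\alpha=1$ and weak coupling. Natural next questions are the optimal value of $\gamma$, whether one common axis can replace independent axes in (G), and the extension to degenerate, critical and two-dimensional ground states.

## Appendix A: A convergent expansion around a cut

We use the following fact. For vectors $u,v$ on a bipartite system $IE$, with unnormalized reduced states $\rho_u,\rho_v$ on $E$, there is a unitary $U$ on $I$ such that

$$
\|u-Uv\|^2=\operatorname{tr}\rho_u+\operatorname{tr}\rho_v-2\|\sqrt{\rho_u}\sqrt{\rho_v}\|_1\le\|\rho_u-\rho_v\|_1.\tag{A1}
$$

The equality is Uhlmann's theorem, and the inequality follows from that of Powers and Størmer [19]. Steps 1–3 below are variants of known arguments [1,16,18].

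**Step 1: replacing an operator by a unitary.** Let $O$ act on an interval $I$. Apply (2) to $O^\dagger O$. It shows that the reduced states of $O\psi$ and $\|O\psi\|\psi$ outside $I^g$ differ by at most $c_0e^{-g/\xi}\|O\|^2$ in trace norm. By (A1), some unitary $U$ on $I^g$ satisfies

$$
\big\|O\psi-\|O\psi\|\,U\psi\big\|\le\sqrt{c_0}\,e^{-g/2\xi}\|O\|.\tag{A2}
$$

Write $\Omega=\phi\otimes\chi$ and take $O=|\chi\rangle\langle\chi|$, so that $O\psi=\lambda\Omega$. We obtain a unitary $U$ on $(q-r,N]$ with

$$
\|\Omega-U\psi\|\le\delta_r:=\sqrt{c_0e^{S_0}}\,e^{-r/2\xi}.\tag{A3}
$$

By symmetry, there is also such a unitary on $(0,q+r]$.

**Step 2: clustering in trace norm.** Let $L=(0,i]$ and $F=(i+g,N]$ be nonempty, and put $D=\rho_{LF}-\rho_L\otimes\rho_F$. Use (A3) at the cut $q=i+r$, with $r=\lfloor g/4\xi\rfloor$.

The vector $U^\dagger\Omega$ has Schmidt rank at most $2^r$ across the cut after site $i$. Hence a projector $\Pi$ on $L$ of rank at most $2^r$ satisfies $\|(1-\Pi)\psi\|\le\delta_r$, and so $\|D-\Pi D\Pi\|_1\le4\delta_r$. In an orthonormal basis of the range of $\Pi$, the operator $\Pi D\Pi$ has at most $4^r\le e^{g/2\xi}$ blocks. By (2), each block has trace norm at most $c_0e^{-g/\xi}$. Therefore

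$$
\|\rho_{LF}-\rho_L\otimes\rho_F\|_1\le ce^{-g/8\xi^2}=:\epsilon(g).\tag{A4}
$$

**Step 3: cutting the chain approximately.** Let $L=(0,q-r]$ and $F=(q+r,N]$. The reduced state of $\Omega$ on $LF$ is a product. By (A3) and its mirror image, its factors are within $2\delta_r$ of $\rho_L$ and $\rho_F$. It is therefore within $4\delta_r+\epsilon(2r)$ of $\rho_{LF}$. By (A1), there is a unitary $V_r$ on $(q-r,q+r]$ with

$$
\|\Omega-V_r\psi\|\le\epsilon_r:=ce^{-\mu_1r}\tag{A5}
$$

for a constant $\mu_1$.

**Step 4: the expansion.** Let $I_k=(q-r_k,q+r_k]$. Starting from $\psi_0=\psi$, define

$$
t_k=\|\psi_k\|,\qquad\psi_{k+1}=\psi_k-t_kU_k\Omega,
$$

where the unitary $U_k$ on $I_k$ is chosen to minimize $\|\psi_{k+1}\|$. The remainder vanishes once $I_k$ is the whole chain. It remains to bound the $t_k$.

For $k\ge1$, put $r=r_{k-1}$ and $T_k=\sum_{l<k}t_l\ge1$. Then $t_k\le1+T_k\le2T_k$. The operator

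$$
O=1-\sum_{l<k}t_lU_lV_r
$$

acts on $I_{k-1}$ and has norm at most $2T_k$. By (A5), $\|\psi_k-O\psi\|\le T_k\epsilon_r$.

Let $U$ be the unitary on $I_k=I_{k-1}^{\,r}$ supplied by (A2). Using $UV_r^\dagger$ as a candidate for $U_k$, we find

$$
\begin{aligned}
t_{k+1}&\le\|\psi_k-O\psi\|+\big\|O\psi-\|O\psi\|U\psi\big\|+\big|\|O\psi\|-t_k\big|+t_k\|\psi-V_r^\dagger\Omega\|\\
&\le4T_k\epsilon_r+2T_k\sqrt{c_0}\,e^{-r/2\xi}\le cT_ke^{-\mu r_{k+1}}
\end{aligned}
$$

for a constant $\mu$. It follows that $T_{k+2}\le T_{k+1}(1+ce^{-\mu r_{k+1}})$. Since $T_2\le3$ and the infinite product converges, all $T_k$ are bounded by a constant. This proves Lemma 1. ∎

## Appendix B: Loss of entanglement in a sign-free basis

In this appendix $\mathbb E$ refers to the Born distribution $p=\psi^2$. Let $\omega_j(x_{\le j})$ be the normalized state of the spins to the right of $j$, conditioned on $x_{\le j}$. Its entries are non-negative.

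For $i\le j$ and a configuration $y$ of $(i,j]$, define

$$
u_y=\sum_{x_{\le i}}\sqrt{p(x_{\le i}|y)}\,|x_{\le i}\rangle,\qquad\Gamma_{ij}=\sum_y|u_y\rangle\langle u_y|\otimes|y\rangle\langle y|.
$$

If $p(y)=0$, any unit vector may serve as $u_y$. The projector $\Gamma_{ij}$ acts on $(0,j]$, and direct substitution gives

$$
\Gamma_{ij}\psi=\sum_{x_{\le j}}\sqrt{p(x_{\le j})}\,|x_{\le j}\rangle\otimes\mathbb E[\omega_j|x_{(i,j]}].\tag{B1}
$$

We need three properties of these vectors.

First, nested conditional expectations are orthogonal projections. For $i\le i'\le j$, this gives

$$
\|\Gamma_{ij}\psi-\Gamma_{i'j}\psi\|^2=\langle\Gamma_{ij}\rangle-\langle\Gamma_{i'j}\rangle.\tag{B2}
$$

Second, two independent samples $\omega,\omega'$ of $\omega_j$ have overlap in $[0,1]$. Therefore

$$
\langle\Gamma_{ij}\rangle\ge\|\mathbb E\omega_j\|^2=\mathbb E\langle\omega|\omega'\rangle\ge\mathbb E\langle\omega|\omega'\rangle^2=\operatorname{tr}\rho_{>j}^2\ge e^{-S_0}.\tag{B3}
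$$

Third, let $\mathcal I_i(j)$ be the classical mutual information between $x_{\le i}$ and $x_{(i,j]}$. It is nondecreasing in $j$, and Holevo's bound places it in $[0,S_0]$. For $i\le j\le j'$,

$$
\|\Gamma_{ij}\psi-\Gamma_{ij'}\psi\|^2\le\mathcal I_i(j')-\mathcal I_i(j).\tag{B4}
$$

To see this, note that both projectors are block diagonal in $y'=x_{(i,j']}$. In each block their difference has norm at most $\|u_{y'}-u_y\|$, where $y$ is the restriction of $y'$ to $(i,j]$. The square of this Hellinger distance is at most the relative entropy of $p(\cdot|y')$ with respect to $p(\cdot|y)$. Averaging over $y'$ gives (B4).

We now look for two distant projectors that act almost identically on $\psi$. Fix $\delta>0$, an integer $g\ge1$, and an integer $m\ge S_0/\delta$. Define lengths by $n_{m+1}=0$ and $n_k=m(n_{k+1}+g)$.

Start from any range of cuts $[i_1,i_1+n_1]$ within the chain. For $k=1,\dots,m$, divide $[i_k,i_k+n_k]$ into $m$ equal pieces. On one of them, say $[j_k,j_k+n_{k+1}+g]$, the function $\mathcal I_{i_k}$ increases by at most $\delta$. Set $i_{k+1}=j_k+g$ and continue.

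The final cut $j_*=i_{m+1}$ lies in every selected piece. By (B4),

$$
\|\Gamma_{i_kj_k}\psi-\Gamma_{i_kj_*}\psi\|^2\le\delta\qquad(k=1,\dots,m).
$$

By (B2), the $m+1$ numbers $\langle\Gamma_{i_kj_*}\rangle\in[0,1]$ are nonincreasing in $k$. Two consecutive ones differ by at most $1/m\le\delta$. For that value of $k$, put $\Gamma=\Gamma_{i_kj_k}$ and $\zeta=\Gamma_{i_{k+1}j_*}\psi$. Then $\|\Gamma\psi-\zeta\|\le2\sqrt\delta$.

For each configuration $y$ of $(i_{k+1},j_*]$, let $w_y$ be a unit vector along $\mathbb E[\omega_{j_*}|y]$, chosen arbitrarily if $p(y)=0$. Define

$$
Q=\sum_y|y\rangle\langle y|\otimes|w_y\rangle\langle w_y|.
$$

Equation (B1) gives $Q\zeta=\zeta$. The supports of $Q$ and $\Gamma$ are separated by $g$ sites, so the two projectors commute and

$$
\langle\Gamma(1-Q)\rangle=\|(1-Q)(\Gamma\psi-\zeta)\|^2\le4\delta.
$$

Clustering and (B3) now imply $\langle1-Q\rangle\le e^{S_0}(4\delta+c_0e^{-g/\xi})$.

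For each $y$, the coefficient matrix of $Q\psi$ has rank at most one. Hence $\sum_y\|Z_y^{(1)}\|_2^2\le\langle1-Q\rangle$. By monotonicity, (3) and the Cauchy–Schwarz inequality,

$$
C(i_1,i_1+n_1)^2\le C(i_{k+1},j_*)^2\le e^{S_0}\big(4\delta+c_0e^{-g/\xi}\big).
$$

The length $n_1$ depends only on $\delta$, $g$ and $S_0$. Taking $\delta$ small and $g$ large proves Lemma 3 in case (S). ∎

## Appendix C: Loss of entanglement in a generic basis

We begin with a monogamy bound. For a pure state $\Psi$ on $ABF$, put $\delta_B=\|\rho_{AB}-\rho_A\otimes\rho_B\|_1$ and define $\delta_F$ in the same way. Then

$$
1-\operatorname{tr}\rho_A^2\le\delta_B+\delta_F/2.\tag{C1}
$$

To prove this, let $\theta_{AA'}$ and $\theta'_{BB'}$ purify $\rho_A$ and $\rho_B$, with $B'$ large enough. By (A1), an isometry $V:F\to A'B'$ satisfies $\|V\Psi-\theta\otimes\theta'\|^2\le\delta_B$. The projector onto $\theta$ therefore has expectation at least $1-\delta_B$ in $V\Psi$. In the product state $\rho_A\otimes V\rho_FV^\dagger$, its expectation is at most $\|\rho_A\|^2\le\operatorname{tr}\rho_A^2$. The two expectations differ by at most $\delta_F/2$, which gives (C1).

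Now fix $A=(0,i]$ and integers $g,m\ge1$ with $i+mg\le N$. Let $z_j$ be the record of axes and outcomes on $(i,j]$. In this appendix $\mathbb E$ averages over both.

The entropy $\bar S_j=\mathbb E\,S(\rho_{A|z_j})$ is nonincreasing in $j$ and lies in $[0,S_0]$. Hence some $j\in\{i,i+g,\dots,i+(m-1)g\}$ satisfies $\bar S_j-\bar S_{j+g}\le S_0/m$. Set $B=(j,j+g]$ and $F=(j+g,N]$. Conditioned on $z=z_j$, the state of $ABF$ is pure. We bound both terms of (C1) for this state.

Measuring $(i,j]$ cannot increase the trace norm in (A4), so

$$
\mathbb E\|\rho_{AF|z}-\rho_{A|z}\otimes\rho_F\|_1\le\epsilon(g).
$$

Tracing out $A$ gives $\mathbb E\|\rho_{F|z}-\rho_F\|_1\le\epsilon(g)$. Thus $\mathbb E\delta_F\le2\epsilon(g)$.

To bound $\delta_B$, we invert the random measurement, as in shadow tomography [20]. For one spin, let $G=\mathbb E[\mathbf n\mathbf n^T]$. For an outcome $s=\pm1$, define

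$$
D_{\mathbf n,s}=\tfrac12\big(1+s\,(G^{-1}\mathbf n)\cdot\boldsymbol\sigma\big),\qquad\|D_{\mathbf n,s}\|_1\le1/\kappa .
$$

Every single-spin operator $O$ satisfies

$$
O=\mathbb E_{\mathbf n}\sum_s\langle\mathbf n,s|O|\mathbf n,s\rangle\,D_{\mathbf n,s},
$$

as one checks on the identity and the Pauli matrices. Apply this formula to $\rho_{AB|z}-\rho_{A|z}\otimes\rho_{B|z}$ at all $g$ sites of $B$. The diagonal block for a given outcome is its probability times $\rho_{A|z_{j+g}}-\rho_{A|z_j}$. Therefore

$$
\mathbb E\delta_B\le\kappa^{-g}\,\mathbb E\|\rho_{A|z_{j+g}}-\rho_{A|z_j}\|_1\le\kappa^{-g}\sqrt{2S_0/m}.
$$

The last step uses Pinsker's inequality, since the average relative entropy of these two states equals $\bar S_j-\bar S_{j+g}$.

By definition, $C(i,j)=\mathbb E[(1-\operatorname{tr}\rho_{A|z}^2)/2]^{1/2}$. Monotonicity, Jensen's inequality and (C1) give

$$
C(i,i+mg)^2\le\tfrac12\Big(\kappa^{-g}\sqrt{2S_0/m}+\epsilon(g)\Big).
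$$

Taking first $g$ and then $m$ large proves Lemma 3 in case (G). ∎

## Appendix D: A gapped chain with hard amplitudes

Let $\mathcal R$ be the real irreducible representation of the group $A_5$ by rotations of the icosahedron. Orient it so that some element $h$ permutes the coordinate axes cyclically. Then $\mathcal R(h)_{11}=0$.

Divide $N=6n$ spins into cells of six, and label 60 of the basis states of each cell by elements $g\in A_5$. By Schur orthogonality, the nine vectors

$$
|a,b\rangle=20^{-1/2}\sum_g\mathcal R(g)_{ab}|g\rangle
$$

are orthonormal. They span a subspace $\mathbb C^3\otimes\mathbb C^3$ of the cell.

For each pair of adjacent cells, consider the projector that requires both cells to lie in this subspace and their facing factors to be in the state $3^{-1/2}\sum_b|bb\rangle$. At the two ends, add projectors that require the end cell to lie in the subspace with its outer index equal to 1. All these projectors commute. The sum of their complements has gap at least one, and its unique ground state is

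$$
\psi(g_1,\dots,g_n)=A\,\mathcal R(g_1\cdots g_n)_{11},\qquad A=\sqrt3\cdot60^{-n/2}.
$$

Suppose that an efficient RBM has infidelity at most $1/400$. Rescale it so that $\|\psi-\Psi_{RBM}\|^2\le1/400$. There are $60^{n-1}$ strings with product $1$, on which $\psi=A$. There are equally many with product $h$, on which $\psi=0$.

Use the test $|\Psi_{RBM}|>A/2$ to distinguish the two sets. Each mistake contributes at least $A^2/4$ to the squared error. On either set, the fraction of mistakes is thus at most

$$
\frac{1/400}{(A^2/4)\,60^{n-1}}=\frac15 .
$$

In terms of the bits $x_j=(1-\sigma_j)/2$, the ansatz (1) is proportional to

$$
\prod_jA_j^{x_j}\prod_i\Big(1+B_i\prod_jw_{ij}^{x_j}\Big),
$$

where $A_j,B_i,w_{ij}$ are complex rationals with polynomially many bits. Iterated addition and iterated multiplication of integers and integer polynomials are in $\mathsf{TC}^0$ [21], and so is comparison. The threshold of the test can be replaced by a value that the squared modulus of this expression attains. The test is therefore computed by a $\mathsf{TC}^0$ circuit.

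By Barrington's theorem [22], every function in $\mathsf{NC}^1$ is computed by a polynomially long string of elements of $A_5$, each determined by one input bit. The product of the string is $h$ on accepted inputs and $1$ otherwise.

Following Kilian [23], replace $g_k$ by $u_{k-1}^{-1}g_ku_k$, where $u_0=u_n=1$ and the other $u_k$ are independent and uniform. The new string is uniform among those with the same product. The test then errs with probability at most $1/5$ on every input. Take the majority over a number of independent repetitions linear in the input length. By a union bound, one choice of the random elements is correct for all inputs. Fixing this choice gives a $\mathsf{TC}^0$ circuit for the function. Hence $\mathsf{NC}^1\subseteq\mathsf{TC}^0$, and the reverse inclusion is standard. ∎
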